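\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Prob}{Prob_{WP}^{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{que*}{Question}
\newtheorem*{Def*}{Definition}

\begin{document}
\title[Small spectral gaps by adding one cusp]{Small spectral gaps for random hyperbolic surfaces by adding one cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Weil-Petersson random hyperbolic surface of genus $g$ with $n(g)$ cusps. Shen and Wu proved that the first eigenvalue of $X$ tends to $0$ in probability if $n(g)/\sqrt g\to\infty$ and $n(g)/g\to0$. We give a short proof that uses no asymptotic formula for Weil-Petersson volumes or their ratios, and does not need the second hypothesis.
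\end{abstract}

\maketitle

\section{Introduction}
The Laplacian of a non-compact hyperbolic surface $X$ of finite area has essential spectrum $[\frac14,\infty)$, and below $\frac14$ it has finitely many eigenvalues, starting with $0$. We denote its least positive eigenvalue, when there is one, by $\lambda_1(X)$. An inequality such as $\lambda_1(X)<\epsilon$ always includes the assertion that $\lambda_1(X)$ exists.

The principal congruence surfaces have about $g^{2/3}$ cusps in genus $g$, and $\lambda_1\geq\frac3{16}$ for them by Selberg \cite{Sel65}. For Weil-Petersson random surfaces in the moduli space $\M_{g,n(g)}$, Hide \cite{Hide} found a uniform spectral gap when $n(g)=O(g^\alpha)$ with $\alpha<\frac12$. Shen and Wu \cite{SW} extended this to $n(g)=o(\sqrt g)$, and in that range the gap has recently been raised to $\frac14-\epsilon$ \cite{Huang,HHMTWZ}. The opposite range is the subject of the following question, raised in \cite{Hide} for $n(g)\sim g^{2/3}$ and in \cite{SW} in general.

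\begin{que*}
Can a random surface in $\M_{g,n(g)}$ keep a uniform spectral gap when $n(g)/\sqrt g\to\infty$?
\end{que*}

The main theorem of Shen and Wu \cite[Theorem 1]{SW} says that it cannot, provided that $n(g)=o(g)$. Let $\Prob$ denote the Weil-Petersson probability measure on $\M_{g,n(g)}$. We give a simpler proof of their theorem, in which this proviso plays no role.

\begin{theorem}\label{mt}
Suppose that $n(g)/\sqrt g\to\infty$ as $g\to\infty$. Then for every $\epsilon>0$,
$$\lim_{g\to\infty}\Prob\left(X\in\M_{g,n(g)};\ \lambda_1(X)<\epsilon\right)=1.$$
\end{theorem}

Let $V_{g,n}$ be the volume of $\M_{g,n}$. Shen and Wu apply the second moment method to the number of short geodesics that bound two cusps. To obtain a probability tending to $1$ they need the exact limit
\begin{equation}\label{e-ratio}
\frac{V_{g,n-1}^2}{V_{g,n}V_{g,n-2}}\to1.
\end{equation}
For $n=o(g)$ this follows from an estimate of Mirzakhani and Zograf \cite[Lemma 5.1]{MZ15}, which rests on an analysis of the recursion for intersection numbers. For arbitrary $n$ it was recently deduced by Wang, Li, Qiu, Wang, Zhong, Chen and Xia \cite{WLQ} from an expansion of $V_{g,n}$ that is uniform in $n$, and the statement of Theorem \ref{mt} in full generality is due to them. The case $n(g)/g\to\infty$ goes back to Zograf \cite{Zo84}.

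We count the same geodesics, but we prove no concentration and need nothing like \eqref{e-ratio}. The idea is to look at the \emph{next} moduli space. Take a surface in $\M_{g,n}$ on which no geodesic of length at most $L$ bounds two cusps. Open one cusp to a short boundary and attach a pair of pants with two cusps. One expects a surface in $\M_{g,n+1}$ with exactly one such geodesic, and the choice of two labels, a length and a twist should multiply volume by about $\frac{n^2}{2}\cdot\frac{L^2}{2}$. This suggests that
\begin{equation}\label{e-idea}
\frac{n^2L^2}{4}\cdot\Vol\left(\text{none in }\M_{g,n}\right)\approx\Vol\left(\text{exactly one in }\M_{g,n+1}\right)\leq V_{g,n+1}.
\end{equation}
But $V_{g,n+1}=O\left((g+n)V_{g,n}\right)$, so surfaces with no such geodesic must be rare once $n^2L^2$ is much larger than $g+n$. To prove \eqref{e-idea} we do not construct the surgery. We expand both sides by inclusion-exclusion and observe that the same volumes appear, term by term, so their values are irrelevant.

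\begin{rem*}
\begin{enumerate}
\item The proof uses Mirzakhani's Integration Formula, her bounds on volumes up to constant factors, the Collar Lemma and the min-max principle. All four are also used in \cite{SW}. The Mirzakhani-Zograf estimate is dropped, and Buser's inequality \cite{Bu82} is replaced by a standard test function.
\item The use of geodesics bounding two cusps and the computation in Lemma \ref{l-mom} come from \cite{SW}; see also Hide and Thomas \cite{HT22,HT25} for fixed genus. Factorial moments and inclusion-exclusion for short geodesics appear in Mirzakhani-Petri \cite{MP19} and Lipnowski-Wright \cite{LW24}. Comparing ``none'' with ``exactly one'' is the principle of the switching method for random graphs \cite{Wor99}, and is related to size-biasing in Poisson approximation \cite{BHJ92}. The step that we have not seen elsewhere is the comparison \eqref{e-idea} between two different moduli spaces.
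\end{enumerate}
\end{rem*}

\subsection*{Notations.} We write $(m)_k=m(m-1)\cdots(m-k+1)$, with $(m)_0=1$. Throughout, $g\geq2$, $n\geq1$ and $\chi=2g-2+n$. In particular $\chi\geq\max\{3,n\}$.

\subsection*{Plan of the paper.} Sections \ref{sec-pre} and \ref{sec-wp} state the results that we quote and draw two easy consequences. Section \ref{sec-curve} computes the factorial moments of the number of short geodesics bounding two cusps. Section \ref{sec-proof} makes \eqref{e-idea} precise and proves Theorem \ref{mt}.

\section{Preliminaries}\label{sec-pre}

\subsection{Weil-Petersson measure}
Let $S_{g,n}$ be an oriented surface of genus $g$ with punctures labelled $1,\dots,n$, and let $\Mod_{g,n}$ be the group of mapping classes fixing every puncture. The moduli space $\M_{g,n}$ of complete hyperbolic metrics of finite area on $S_{g,n}$ carries the Weil-Petersson measure, written $\Vol$ or $dX$. Its total mass is $V_{g,n}$, and $\Prob=\Vol/V_{g,n}$. We write $V_{g,n}(x_1,\dots,x_n)$ for the volume of the moduli space of surfaces with geodesic boundaries of lengths $x_1,\dots,x_n$, where length $0$ means a cusp.

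\subsection{Mirzakhani's Integration Formula}
Only the following case is needed.

\begin{theorem}[Mirzakhani {\cite[Theorem 7.1]{Mirz07}}]\label{t-int}
Let $\Gamma=(\gamma_1,\dots,\gamma_k)$ be an ordered tuple of simple closed curves in $S_{g,n}$ bounding pairwise disjoint discs, each containing exactly two punctures. For every Borel function $F:\R_{\geq0}^k\to\R_{\geq0}$,
\begin{multline*}
\int_{\M_{g,n}}\sum_{(\alpha_1,\dots,\alpha_k)\in\Mod_{g,n}\cdot\Gamma}F\left(\ell_{\alpha_1}(X),\dots,\ell_{\alpha_k}(X)\right)dX\\
=\int_{\R_{\geq0}^k}F(x)\,V_{g,n-k}(x_1,\dots,x_k,0,\dots,0)\,x_1\cdots x_k\,dx,
\end{multline*}
where $\ell_\alpha(X)$ is the length of the geodesic homotopic to $\alpha$.
\end{theorem}

\begin{rem*}
The general formula also has a factor $V_{0,3}=1$ for each disc, and a symmetry constant (see \cite[p.~368]{Wri20}). That constant is $1$ here: no $\gamma_i$ bounds a one-holed torus, and a mapping class fixing every puncture can neither permute the $\gamma_i$ nor exchange the two sides of one of them.
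\end{rem*}

\subsection{Basic spectral theory}
Let $X\in\M_{g,n}$. Since the essential spectrum of $X$ starts at $\frac14$, the min-max principle \cite[Theorem XIII.2]{RS78} says the following. If $u\neq0$ lies in $H^1(X)$, has mean zero, and $R=\int_X|\nabla u|^2/\int_Xu^2<\frac14$, then $\lambda_1(X)$ exists and $\lambda_1(X)\leq R$.

\begin{lemma}\label{l-test}
If a simple closed geodesic $\gamma$ of length $\ell\leq\frac12$ cuts off a pair of pants $P$ from $X\in\M_{g,n}$, then $\lambda_1(X)<\ell/2$.
\end{lemma}

\begin{proof}
Let $f=\max\{0,1-\dist(\cdot,P)\}$. The set $A=\{0<f<1\}$ is covered by the geodesic segments of length $1$ leaving $P$ orthogonally along $\gamma$. Hence
$$\int_X|\nabla f|^2\leq\Area(A)\leq\ell\int_0^1\cosh\rho\,d\rho=\ell\sinh1.$$
We have $f=1$ on $P$, which has area $2\pi$, and $f=0$ on a set of area at least $2\pi\chi-2\pi-\ell\sinh1\geq2\pi$. So if $c$ is the mean of $f$, then
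$$\int_X(f-c)^2\geq2\pi\left((1-c)^2+c^2\right)\geq\pi.$$
Thus $u=f-c$ has $R\leq\ell\sinh(1)/\pi<\ell/2\leq\frac14$.
\end{proof}

\section{WP volume}\label{sec-wp}
The following bounds are all that we use about volumes.

\begin{lemma}[Mirzakhani {\cite[Lemma 3.2]{Mirz13}}]\label{l-mirz}
There is a universal constant $C\geq1$ such that for all $g,n$ and all $x_i\geq0$,
\begin{enumerate}
\item $V_{g,n}\leq V_{g,n}(x_1,\dots,x_n)\leq e^{(x_1+\dots+x_n)/2}\,V_{g,n}$;
\item $C^{-1}(2g-2+n)V_{g,n}\leq V_{g,n+1}\leq C(2g-2+n)V_{g,n}$.
\end{enumerate}
\end{lemma}

From now on $C$ denotes this constant. If $0\leq k\leq n/2$, then $\chi-k\geq\chi/2$, so $k$ applications of the lower bound in Part (2) give
\begin{equation}\label{e-down}
\frac{V_{g,n-k}}{V_{g,n}}\leq\left(\frac{2C}{\chi}\right)^k.
\end{equation}

\section{Simple closed geodesics bounding two cusps}\label{sec-curve}

\begin{Def*}
For $X\in\M_{g,n}$ and $L>0$, let $N_L(X)$ be the number of unoriented simple closed geodesics of length at most $L$ that bound a pair of pants whose other two ends are cusps.
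\end{Def*}

\begin{lemma}\label{l-mom}
Let $0<L\leq1$. Then $N_L\leq n/2$ on $\M_{g,n}$, and for each integer $0\leq k\leq n/2$ there is a $\theta\in[1,e^{kL/2}]$ such that
$$\int_{\M_{g,n}}(N_L)_k\,dX=\theta\cdot(n)_{2k}\left(\frac{L^2}{4}\right)^kV_{g,n-k}.$$
\end{lemma}

\begin{proof}
By the Collar Lemma \cite[Chapter 4]{Bu92}, distinct simple closed geodesics of length less than $2\arcsinh1$ are disjoint, and $1<2\arcsinh 1$. The interior of a pair of pants contains no simple closed geodesic, so the geodesics counted by $N_L$ bound pairwise disjoint pairs of pants. In particular $N_L\leq n/2$.

The formula is trivial for $k=0$. For $k\geq1$, the function $(N_L)_k$ counts ordered $k$-tuples of distinct such geodesics. Each tuple determines an ordered $k$-tuple of disjoint two-element sets of cusps. There are $(n)_{2k}/2^k$ possibilities for the latter, and by the classification of surfaces each corresponds to a single $\Mod_{g,n}$-orbit of multi-curves. Theorem \ref{t-int} therefore gives
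$$\int_{\M_{g,n}}(N_L)_k\,dX=\frac{(n)_{2k}}{2^k}\int_{[0,L]^k}V_{g,n-k}(x_1,\dots,x_k,0,\dots,0)\,x_1\cdots x_k\,dx.$$
Now apply Part (1) of Lemma \ref{l-mirz} and $\int_0^Lx\,dx=L^2/2$.
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{sec-proof}
In this section $n=n(g)$ and $n/\sqrt g\to\infty$. Fix $K>0$ and define $L=L(g)>0$ by
\begin{equation}\label{e-L}
\frac{n^2L^2}{4}=K\chi.
\end{equation}
Since $\chi/n^2\leq2g/n^2+1/n\to0$, we have $L\to0$. We take $g$ so large that $L\leq\frac12$. Here is the precise form of \eqref{e-idea}.

\begin{proposition}\label{p-key}
As $g\to\infty$ with $K$ fixed,
$$\Prob\left(X\in\M_{g,n};\ N_L(X)=0\right)=\frac{\Vol\left(Y\in\M_{g,n+1};\ N_L(Y)=1\right)}{K\chi V_{g,n}}+o(1).$$
\end{proposition}

\begin{proof}
By the binomial theorem, every integer $m\geq0$ satisfies
$$\mathbf 1_{\{m=0\}}=\sum_{k\geq0}\frac{(-1)^k}{k!}(m)_k\qquad\text{and}\qquad\mathbf 1_{\{m=1\}}=\sum_{k\geq0}\frac{(-1)^k}{k!}(m)_{k+1}.$$
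Put $m=N_L$, and integrate the first identity over $\M_{g,n}$ and the second over $\M_{g,n+1}$. By Lemma \ref{l-mom} both sums are finite, and the $k$-th term of each involves the same volume $V_{g,n-k}=V_{g,(n+1)-(k+1)}$. Explicitly, using \eqref{e-L} and setting
$$w_k=\frac{(K\chi)^k}{k!}\cdot\frac{V_{g,n-k}}{V_{g,n}},$$
we obtain
\begin{align*}
\frac{\Vol\left(X\in\M_{g,n};\ N_L(X)=0\right)}{V_{g,n}}&=\sum_{0\leq k\leq n/2}(-1)^ka_kw_k,& a_k&=\theta_k\frac{(n)_{2k}}{n^{2k}},\\
\frac{\Vol\left(Y\in\M_{g,n+1};\ N_L(Y)=1\right)}{K\chi V_{g,n}}&=\sum_{0\leq k\leq n/2}(-1)^kb_kw_k,& b_k&=\theta'_k\frac{(n+1)_{2k+2}}{n^{2k+2}},
\end{align*}
with $\theta_k,\theta'_k\in[1,e^{(k+1)L/2}]$. (If $k=n/2$, then $b_k=0$, as it should be.) By \eqref{e-down}, the two left-hand sides differ by at most
$$\sum_{0\leq k\leq n/2}|a_k-b_k|\frac{(2CK)^k}{k!}.$$
For each fixed $k$, both $a_k$ and $b_k$ tend to $1$, because $n\to\infty$ and $L\to0$. Moreover $0\leq a_k,b_k\leq2e^{(k+1)L/2}\leq2^{k+2}$ for all $k$. Since $\sum_k2^{k+2}(2CK)^k/k!<\infty$, the last displayed sum tends to $0$ by dominated convergence.
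\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
The volume in the numerator in Proposition \ref{p-key} is at most $V_{g,n+1}$, and $V_{g,n+1}\leq C\chi V_{g,n}$ by Part (2) of Lemma \ref{l-mirz}. Hence
$$\limsup_{g\to\infty}\Prob\left(X\in\M_{g,n};\ N_L(X)=0\right)\leq\frac CK.$$
If $N_L(X)\geq1$, then $\lambda_1(X)<L/2$ by Lemma \ref{l-test}, and $L/2<\epsilon$ for large $g$. So
$$\liminf_{g\to\infty}\Prob\left(X\in\M_{g,n};\ \lambda_1(X)<\epsilon\right)\geq1-\frac CK.$$
The left-hand side does not depend on $K$. Letting $K\to\infty$ finishes the proof.
\end{proof}

\begin{rem*}
As $L/2=\sqrt{K\chi}/n$, the same proof allows $\epsilon$ in Theorem \ref{mt} to be replaced by $\omega(g)\sqrt{g+n(g)}/n(g)$ for any function $\omega(g)\to\infty$.
\end{rem*}

\end{document}
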